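\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\bGam}{\boldsymbol{\Gamma}}
\newcommand{\bKb}{\bar{\mathbf{K}}}
\newcommand{\val}{\operatorname{val}}

\title{The Rate Distortion Function of Arbitrarily Varying Remote Sources: Characterization and Uncomputability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An encoder and a decoder observe a memoryless source through a two-output channel whose state is set by a jammer who knows the source. Budkuley, Dey and Prabhakaran placed the rate distortion function $R(D)$ of this problem between a maximin and a minimax. We give an exact multi-letter formula for $R(D)$, valid for every such source. We also tighten both single-letter bounds, on some sources by arbitrarily large factors. The new bounds meet whenever the side information channels are ordered by degradation. Finally, we prove that no algorithm approximates $R(D)$ with error below half a bit, so the general problem has no computable single-letter solution. The same holds for the Heegard--Berger problem with an arbitrary number of receivers.
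\end{abstract}

\section{Introduction}
An independent and identically distributed (i.i.d.) vector $\bv X$ enters a memoryless channel $W_{Y,Z|X,J}$ together with a vector $\bv J$, chosen by a jammer who has seen all of $\bv X$. The encoder compresses the output $\bv Y$. The decoder estimates $\bv X$ from the message and the other output $\bv Z$. The two terminals share randomness that is hidden from the jammer. This is the \emph{arbitrarily varying remote source} (AVRS) of Budkuley, Dey and Prabhakaran~\cite{bdp}, whose main theorem gives single-letter bounds $R_L^*(D)\le R(D)\le R_U^*(D)$. We determine $R(D)$ in multi-letter form, improve both bounds, and show that no pair of computable bounds can meet on all sources.

The encoder can learn the distribution of $Y$, but many jamming strategies may produce that distribution. Some of them make the side information poor, while others call for a fine description of $\bv Y$. The upper bound of~\cite{bdp} pays for both difficulties at once, and the lower bound considers only one strategy at a time. We instead treat the strategies as different receivers of one message.

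A similar gap between a maximin and a minimax appears in the universal Wyner--Ziv problem of Watanabe and Kuzuoka~\cite{wk}, who also relate their problem to that of Heegard and Berger~\cite{hb}. Bounds for the AVRS with stochastic encoders are given in~\cite{bdjp}. The Heegard--Berger problem is solved for degraded side information~\cite{hb} and has been open in general~\cite{tcg}. Our single-letter bounds adapt the layered code and the converse of~\cite{hb}, the enhancement of side information used by Unal and Wagner~\cite{uw}, and Ahlswede's use of random permutations~\cite{ahl}. On the side of computability, the capacity of channels with memory cannot be approximated~\cite{ep}. For memoryless problems, Li~\cite{li}, K\"uhne and Yashfe~\cite{ky}, and Yashfe~\cite{yashfe} proved that exact questions about network codes and entropy regions are undecidable. Those results leave approximation open. We borrow from them the idea of encoding words in a group by relations among random variables. Our starting point is the theorem of Bowen, Chapman, Lubotzky and Vidick~\cite{bclv,bcv} on subgroup tests, and our main step is to extract permutations from any nearly optimal source code. To our knowledge, inapproximability was not previously known for a finite memoryless source coding problem.

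Section~\ref{sec:setup} describes the model, and Section~\ref{sec:results} states the results. The coding theorems are proved in Section~\ref{sec:coding} and uncomputability in Section~\ref{sec:unc}. Section~\ref{sec:conc} concludes. The appendices contain the proofs of two lemmas and the examples.

\section{Notation and Problem Setup}\label{sec:setup}
\subsection{Notation and Preliminaries}
All alphabets are finite, information is measured in bits, and $[n]=\{1,\dots,n\}$. Boldface letters denote vectors whose length is the block length in use. We write $U^l=(U_1,\dots,U_l)$, with $U^0$ constant, and $T_{\bv x}$ for the type of $\bv x$. For channels with a common input, $V\preceq V'$ means that $V$ is $V'$ followed by some channel. An empty infimum is $\infty$ and an empty supremum is $0$.

We use Fano's inequality in the following form. If guesses of $n$ symbols of $b$ bits each are wrong with average probability $\epsilon$, then the entropy of the symbols given the guesses is at most $n(1+\epsilon b)$.

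\subsection{The Problem Setup}
An AVRS consists of $P_X$, $W_{Y,Z|X,J}$ and a distortion measure $d:\mathcal X\times\widetilde{\mathcal X}\to[0,d_{\max}]$, extended to vectors by averaging. An $(n,R)$ randomized code is a random pair $\Theta=(\Psi,\Phi)$, independent of the source, the jammer and the channel. The encoder $\Psi$ maps $\bv Y$ to a message $M$ with at most $2^{nR}$ values. The distortion of the code is
\[
D^{(n)}=\max_{Q_{\bv J|\bv X}}\E\, d(\bv X,\Phi(M,\bv Z)).
\]
A rate $R$ is achievable at $D$ if, for every $\epsilon>0$ and all large $n$, some $(n,R)$ code has $D^{(n)}\le D+\epsilon$. The infimum of these rates is $R(D)$. By its definition, $R(D)$ is non-increasing and right-continuous.

Let $\sQ$ be the set of conditional distributions $Q_{J|X}$. A subscript $Q$ indicates that the jammer applies $Q$ independently to each letter. Let $p_Q$ be the resulting law of $Y$, and let $V_Q$ be the resulting channel from $Y$ to $Z$, defined on the support of $p_Q$. Put
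\[
\sP=\{p_Q:Q\in\sQ\},\qquad \sQ_p=\{Q\in\sQ:p_Q=p\}.
\]
A $k$-letter \emph{test channel} generates a finite random variable $U$ from a block $\bv Y$ of length $k$. Its distortion under $Q$ is
\[
\Delta(U,Q)=\min_{\tilde{\bv x}(\cdot,\cdot)}\E_Q\, d(\bv X,\tilde{\bv x}(U,\bv Z)).
\]
Note that the estimator here may depend on $Q$.

\section{The Main Results}\label{sec:results}
Let $D_0$ and $D_1$ be the least worst-case distortions of estimators $\tilde x(Y,Z)$ and $\tilde x(Z)$, respectively. For $D\in[D_0,D_1]$, the bounds of~\cite{bdp} are
\[
R_L^*(D)=\max_{Q\in\sQ}\ \min_{P_{U|Y},\,\tilde x}I_Q(U;Y|Z),\qquad
R_U^*(D)=\min_{P_{U|Y},\,\tilde x}\ \max_{Q\in\sQ}I_Q(U;Y|Z).
\]
The constraint $\E_Q\,d(X,\tilde x(U,Z))\le D$ is imposed for the given $Q$ in $R_L^*$, and for every $Q$ in $R_U^*$.

Our first result is an exact formula. Define
\[
F_k(p,D)=\inf\ \max_{Q\in\sQ_p}\frac1k I_Q(U;\bv Y|\bv Z),
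\]
where the infimum is over $k$-letter test channels with $\Delta(U,Q)\le D$ for all $Q\in\sQ_p$.

\begin{theorem}\label{thm:exact}
For every AVRS and every $D\ge0$,
\[
R(D)=\sup_{D'>D}\ \sup_{p\in\sP}\ \inf_{k\ge1}F_k(p,D').
\]
\end{theorem}

We next define the single-letter bounds. Given $p$, $D$ and a one-letter test channel $P_{U_1,\dots,U_m|Y}$, let
\[
\sS_l=\{Q\in\sQ_p:\Delta(U^{l-1},Q)>D\}.
\]
These are the strategies for which $l-1$ layers do not suffice. Put
\begin{equation}\label{eq:upper}
F(p,D)=\inf\sum_{l=1}^m\ \sup_{Q\in\sS_l}I_Q(U_l;Y|U^{l-1},Z),\qquad
R_U(D)=\sup_{D'>D}\ \sup_{p\in\sP}F(p,D'),
\end{equation}
where the infimum is over all $m$ and all test channels with $\sS_{m+1}=\emptyset$.

A \emph{chain} consists of strategies $Q_1,\dots,Q_m$ in a common $\sQ_p$ and channels $P_{G_1|Y}\preceq\dots\preceq P_{G_m|Y}$ with $V_{Q_l}\preceq P_{G_l|Y}$ for each $l$. Put
\begin{equation}\label{eq:lower}
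R_L(D)=\sup_{D'>D}\ \sup_{\text{chains}}\ \inf\sum_{l=1}^m I(U_l;Y|U^{l-1},G_l).
\end{equation}
Here $Y\sim p$, each $U^m\leftrightarrow Y\leftrightarrow G_l$ is a Markov chain, and the infimum is over one-letter test channels with $\Delta(U^l,Q_l)\le D'$ for all $l$.

\begin{theorem}\label{thm:single}
For every AVRS and every $D\in[D_0,D_1]$,
\[
R_L^*(D)\le R_L(D)\le R(D)\le R_U(D)\le R_U^*(D).
\]
If $V_Q$ and $V_{Q'}$ are comparable under $\preceq$ whenever $p_Q=p_{Q'}$, then $R_L(D)=R(D)=R_U(D)$. If they are equal whenever $p_Q=p_{Q'}$, then $R(D)=R_L^*(D)$.
\end{theorem}

The last case includes every AVRS without side information. The following examples show that both improvements can be by arbitrarily large factors on the same source.

\begin{proposition}\label{prop:ex}
Let $\epsilon\in(0,1)$ and $\gamma=\epsilon\ln(1/\epsilon)/(1-\epsilon)$.
\begin{enumerate}[(a)]
\item For every integer $b\ge1$, there are an AVRS with $W_{Y,Z|X,J}=P_{Y|X}W_{Z|X,J}$ and a $D\in[D_0,D_1]$ such that
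\[
R_L^*(D)\le\epsilon b,\qquad \gamma b-1\le R_L(D)\le R_U(D)\le\gamma b,\qquad R_U^*(D)=b.
\]
\item There are an AVRS without side information and a $D\in[D_0,D_1]$ such that $R(D)\le\epsilon$ and $R_U^*(D)\ge1$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:ex}. These sources lie in the two classes for which the discussion after Theorem~1 of~\cite{bdp} asserts $R_L^*=R_U^*$, so that assertion does not hold in general. The minimax theorem used there needs the same set of test channels on both sides. The bounds of~\cite{bdp} themselves are unaffected.

Our last result shows that no effective formula can replace Theorem~\ref{thm:exact}.

\begin{theorem}\label{thm:unc}
There is no algorithm which, given an AVRS with rational $P_X$, $W_{Y,Z|X,J}$, $d$ and with $D_0\le1$, outputs a rational $\hat R$ satisfying $|\hat R-R(1)|<1/2$. Nor can the Heegard--Berger rate distortion function be approximated with error below $1/2$ from rational data, when the number of receivers is part of the input.
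\end{theorem}

In particular, if a lower and an upper bound on $R(D)$ can both be evaluated to any accuracy, then they are at least one bit apart on some source.

\section{Proof of Theorems~\ref{thm:exact} and~\ref{thm:single}}\label{sec:coding}
\subsection{Achievability}
Call a rate $r$ \emph{$(p,D)$-feasible} if, for some block length, a randomized encoder $\Psi$ of rate $r$ satisfies $\Delta((\Psi,\Psi(\bv Y)),Q)\le D$ for all $Q\in\sQ_p$. In this easier problem the jammer is memoryless, the encoder knows $p$, and the decoder knows $Q$. Appendix~\ref{app:layer} proves the following lemma by covering and binning.

\begin{lemma}\label{lem:layer}
If $r>F(p,D)$, or if $r>F_k(p,D)$ for some $k$, then $r$ is $(p,D+\epsilon)$-feasible for every $\epsilon>0$.
\end{lemma}

Since $R(D)$ is right-continuous, the upper bounds on $R(D)$ in both theorems then follow from the next lemma.

\begin{lemma}\label{lem:univ}
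If $r$ is $(p,D)$-feasible for every $p\in\sP$, then $R(D)\le r$.
\end{lemma}

\begin{IEEEproof}
Fix $\epsilon>0$.

\noindent\emph{Code construction:}
\begin{itemize}
\item Take an encoder $\Psi_p$ for each $p$. Its distortion $\Delta$ is continuous in $Q$. By compactness, it is below $D+\epsilon$ on $\mathscr K_p=\{Q:\|p_Q-p\|_1\le3\eta_p\}$ for some $\eta_p>0$. Cover $\sP$ by finitely many open balls with centres $p$ and radii $\eta_p$. Given an estimate $\hat p$ of $p_Q$, select a centre with $\|\hat p-p\|_1\le2\eta_p$. If the estimation error is below the smallest radius, such a centre exists and $Q\in\mathscr K_p$.
\item Fix a centre $p$ and a law $s$ of $(Y,Z)$ that arises from $\mathscr K_p$. The strategies producing $s$ form a polytope inside $\mathscr K_p$. On this polytope, the distortion of a fixed decoder is affine in $Q$. Indeed, its $i$th term depends only on the law of $(X_i,\bv Y,\bv Z)$, and all positions other than $i$ have law $s$. The minimax theorem gives one randomized decoder with distortion below $D+\epsilon$ on the whole polytope.
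\item Repeat the covering argument over the laws $s$. This gives finitely many decoders and a selection rule. From any sufficiently accurate estimate of $s$, the rule picks a decoder with distortion below $D+\epsilon$ under the true $Q\in\mathscr K_p$.
\end{itemize}

\noindent\emph{Encoder and decoder operations:}
\begin{itemize}
\item In a block of length $N$, the first $N_0$ letters of $\bv Y$ are sent uncoded. Their type selects $p$ at both terminals, and their joint type with $\bv Z$ selects the decoder. The rest of the block is coded by repeated use of $\Psi_p$.
\item In a block of length $n\gg N$, the terminals apply a shared uniformly random permutation to the positions. They then use the length-$N$ code on consecutive sub-blocks. At both stages, leftover positions are reconstructed arbitrarily.
\end{itemize}

\noindent\emph{Average distortion analysis:}
Choose $N_0$ large and then $N$ large. The length-$N$ code then has rate at most $r+\epsilon$, and distortion at most $D+2\epsilon$ under every memoryless strategy.

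For an arbitrary jammer, condition on $(\bv x,\bv j)$. Each sub-block is a sample without replacement from the pairs $(x_i,j_i)$. Its law is within total variation $N^2/n+N\|T_{\bv x}-P_X\|_1$ of the i.i.d. law $P_XT_{\bv j|\bv x}$. Hence
\[
D^{(n)}\le D+2\epsilon+d_{\max}\Big(\frac{N^2+N}{n}+N\,\E\|T_{\bv X}-P_X\|_1\Big).
\]
The last term vanishes as $n\to\infty$, and $\epsilon$ is arbitrary.
\end{IEEEproof}

\subsection{The proof of the lower bounds}
Let $D'>D$, and take an $(n,R)$ code with $D^{(n)}\le D'$. The test channel $U=(M,\Theta)$ has $\Delta(U,Q)\le D'$ and $I_Q(U;\bv Y|\bv Z)\le nR$ for all $Q$. Thus $F_n(p,D')\le R$ for all $p$, which completes the proof of Theorem~\ref{thm:exact}.

For $R_L$ we follow~\cite{hb}. Fix a chain, and generate $G_m,\dots,G_1$ from $Y$ by successive degradation, independently at each position. We may let $G_l$ contain $G_1,\dots,G_{l-1}$, since this does not change~\eqref{eq:lower}. Put $G_{m+1}=(Y,G_m)$. For a uniformly random position $i$, set $Y=Y_i$, $G_l=G_{l,i}$ and
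\[
U_l=\big(i,M,\Theta,(G_{l+1,i'})_{i'<i},(G_{l,i'})_{i'>i}\big).
\]
Then $U_l$ determines $U^{l-1}$, and $U^m\leftrightarrow Y\leftrightarrow G_m$. By memorylessness,
\begin{align*}
R&\ge\frac1n\sum_{l=1}^m I(M;\bv G_{l+1}|\bv G_l,\Theta)
=\sum_{l=1}^m I(U_l;G_{l+1}|G_l)\\
&=\sum_{l=1}^m\big[I(U_l;Y|G_l)-I(U_l;Y|G_{l+1})\big]
=\sum_{l=1}^m I(U_l;Y|U^{l-1},G_l).
\end{align*}
From $U_l$ one can simulate the output of $V_{Q_l}$ at every position other than $i$. Running the decoder on these outputs and the true $Z_i$ shows that $\Delta(U^l,Q_l)\le D'$. Hence $R(D)\ge R_L(D)$.

\subsection{Comparison of the bounds}
Taking $m=1$ in~\eqref{eq:upper} gives $R_U\le R_U^*$. Taking $m=1$ and $P_{G_1|Y}=V_{Q_1}$ in~\eqref{eq:lower} gives $R_L\ge R_L^*$. For the limit $D'\downarrow D$, note that $U$ may be taken to be a map $\mathcal Z\to\widetilde{\mathcal X}$, as in~\cite{bdp,wk}, so the set of test channels is compact.

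Suppose the channels within $\sQ_p$ are pairwise comparable, and let $D<D'<D''$. Cover $\sQ_p$ by finitely many nonempty closed cells. Make them so small that, for every one-letter test channel, $\Delta$ varies by at most $D''-D'$ on each cell. The relation $\preceq$ is closed, so by compactness each cell contains a strategy whose channel is the most degraded in that cell. Order these strategies so that $V_{Q_1}\preceq\dots\preceq V_{Q_m}$, and take the chain with $P_{G_l|Y}=V_{Q_l}$.

Let $U^m$ be admissible in~\eqref{eq:lower} at $D'$, and form the sets $\sS_l$ at $D''$. The first $l-1$ cells do not meet $\sS_l$. Therefore $\sS_{m+1}=\emptyset$, and every $Q\in\sS_l$ has $V_Q\succeq V_{Q_l}$. For such $Q$, data processing gives
\[
I_Q(U_l;Y|U^{l-1},Z)=I(U_l;Y|U^{l-1})-I_Q(U_l;Z|U^{l-1})\le I(U_l;Y|U^{l-1},G_l).
\]
Thus $F(p,D'')\le R_L(D)$, and so $R_U(D)\le R_L(D)$.

Finally, suppose $V_Q$ is constant on $\sQ_p$, and let $U$ range over maps $\mathcal Z\to\widetilde{\mathcal X}$. The test channels with $I_Q(U;Y|Z)\le R_L^*(D)$ form a compact convex set that is the same for all $Q\in\sQ_p$. For each $Q$, some member of this set has $\E_Q\,d(X,U(Z))\le D$. This expectation is affine in $Q$ and in the test channel. By the minimax theorem, one member serves all of $\sQ_p$. Hence $R_U(D)\le R_L^*(D)$, and Theorem~\ref{thm:single} is proved.

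\section{Proof of Theorem~\ref{thm:unc}}\label{sec:unc}
We first encode a subgroup test in a problem with many receivers. We then simulate those receivers with one decoder and a jammer.

\subsection{Subgroup tests and a problem with many receivers}
A \emph{test} consists of a nonempty finite set $\Sigma$, a finite subset $\cV$ of the free group on $\Sigma$, and a rational-valued function $\phi:2^{\cV}\to[0,1]$. Permutations $(\sigma_s)_{s\in\Sigma}$ of $[n]$ extend to a homomorphism $v\mapsto\sigma_v$ on the free group. Put
\[
\val(\sigma)=\frac1n\sum_{i=1}^n\phi(\{v\in\cV:\sigma_v(i)=i\}),\qquad \val=\sup_{n,\sigma}\val(\sigma).
\]
In~\cite{bclv}, $\phi$ is presented as an average of $\{0,1\}$-valued functions, and $\val$ is called the sofic value.

\begin{theorem}[\cite{bclv,bcv}]\label{thm:bclv}
There is no algorithm which, given a test and a rational $\theta>0$, approximates $\val$ to within $\theta$.
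\end{theorem}

Enlarging $\cV$, we assume that it contains $\Sigma$ and the identity $1$, and is closed under prefixes of reduced words. Let $\nu=|\cV|\ge2$. Fix rationals $c\in[0,1]$ and $\theta\in(0,1)$. Let $t=2^{-a}$, where the integer $a$ is chosen so that $4\nu t\le\theta$.

A source letter is a pair $(K,\bar K)$, where $K=(K^{(v)})_{v\in\cV}$ and $\bar K=(\bar K^{(v)})_{v\in\cV}$. All $2\nu$ entries are independent and uniform on $\mathbb F_2^L$. Each receiver has a memoryless observation, a per-letter loss in $[0,1]$, and a threshold for its mean loss.
\begin{enumerate}[(R1)]
\item For each $u\in\cV$, one receiver observes $K^{(u)}$ and guesses $K$, and another observes $\bar K^{(u)}$ and guesses $\bar K$. The loss indicates an error, and the threshold is $0$.
\item For each $u\in\cV$ and $s\in\Sigma$ with $us\in\cV$, a receiver observes the pair $(K^{(u)},\bar K^{(1)})$ with probability $1/2$, and an erasure otherwise. It guesses the pair $(K^{(us)},\bar K^{(s)})$. The loss indicates an error, and the threshold is $1/2$.
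\item One receiver observes $K^{(1)}$ with probability $t$, and an erasure otherwise. It guesses every $K^{(v)}$. If $E\subseteq\cV$ is the set of correct guesses, its score is
\[
\psi(E)=|E|+\mathbf 1\{1\in E\}\,\phi(E).
\]
The loss is $1-\psi(E)/(\nu+1)$, and the threshold corresponds to the mean score $t(\nu+c-\nu t)$.
\end{enumerate}
Number the receivers $k=1,\dots,m$, with observations $O_k$, losses $\ell_k$ and thresholds $\tau_k$. The number $m$ does not depend on $L$. Let $r_0=2(\nu-1)L$.

\begin{lemma}\label{lem:hb}
From the test and $\theta$, one can compute a rational $\xi\in(0,1)$ such that the following hold for all $L\ge1/\xi$.
\begin{enumerate}[(a)]
\item If $\val>c$, then a code of rate $r_0$ and some block length $n_0$ meets every threshold. Each output letter is computed from the message and the observations in at most $\nu$ positions, which are fixed in advance.
\item Let $\Theta$ be independent of $(\bv K,\bKb)$. Let $M$ be a function of $(\bv K,\bKb,\Theta)$ with $H(M|\Theta)\le n(r_0+\xi L)$. If each receiver $k$ attains mean loss at most $\tau_k+\xi$ by a function of $(M,\Theta,\bv O_k)$, then $\val>c-\theta$.
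\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{app:hb}. In the rest of this section we compute, from the test, $c$ and $\theta$, an AVRS and an integer $R_0$ such that
\begin{equation}\label{eq:gap}
\val>c\ \Longrightarrow\ R(1)\le R_0,\qquad\qquad
R(1)<R_0+1\ \Longrightarrow\ \val>c-\theta.
\end{equation}
This suffices. Given an estimate of $R(1)$ with error below $1/2$, comparing it with $R_0+1/2$ certifies either $\val\le c$ or $\val>c-\theta$. Take $1/\theta$ to be an integer and do this for $c=0,\theta,\dots,1$. The answers locate $\val$ within $2\theta$, contradicting Theorem~\ref{thm:bclv}.

The Heegard--Berger rate of the receivers above is the infimum of the rates at which all thresholds can be met asymptotically. By Lemma~\ref{lem:hb}, it also satisfies~\eqref{eq:gap}, with $r_0$ in place of $R_0$. This proves the second statement of Theorem~\ref{thm:unc}.

\subsection{The source and the channel}
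Set
\begin{gather*}
L=\lceil(2m+5)/\xi\rceil,\qquad \kappa=\lceil8\nu/\xi\rceil,\qquad \Lambda=\kappa(r_0+2\nu L+2m+7),\\
\eta=\frac1{2\kappa\Lambda},\qquad w=\frac{\eta}{2\nu},\qquad R_0=r_0+(m+\kappa)\Lambda.
\end{gather*}
A \emph{key} is a uniform element of $\mathbb F_2^\Lambda$. The encoder observes $Y=(K,\bar K,\Gamma)$, where $\Gamma$ is independent of $(K,\bar K)$ and consists of the independent keys
\[
S_1,C_1,\dots,S_m,C_m,\qquad A=(A^{(1)},\dots,A^{(\kappa)}),\qquad B=(B^{(1)},\dots,B^{(\kappa)}).
\]
Write $\Gamma_k=(S_l,C_l)_{l<k}$. Let $A'$ be one uniformly chosen key of $A$, together with its index. Let $A''$ equal $A$ with probability $1/\kappa$, and an erasure otherwise.

The jammer has states $\mathsf e_1,\mathsf f_1,\dots,\mathsf e_m,\mathsf f_m,\mathsf g,\mathsf h$, numbered $j=1,\dots,2m+2$ in this order. Each state has an observation, a task, a loss $\lambda_j$ and a target $\beta_j$.
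\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l|c}
State & Observation & Task & Loss $\lambda_j$ & Target $\beta_j$\\ \hline
$\mathsf e_k$ & $\Gamma_k,O_k$ & act as receiver $k$, and bet & $\ell_k-2\nu\mathbf 1\{\text{bet won}\}$ & $\tau_k$\\
$\mathsf f_k$ & $\Gamma_k,C_k,A'$ & guess $S_k$ & $\mathbf 1\{\text{error}\}$ & $0$\\
$\mathsf g$ & $\Gamma_{m+1},A''$ & guess $B$ & $\mathbf 1\{\text{error}\}$ & $1-1/\kappa$\\
$\mathsf h$ & $\Gamma_{m+1},A'',B$ & guess $A$ & $\mathbf 1\{\text{error}\}$ & $0$
\end{tabular}
\end{center}
A \emph{bet} in state $\mathsf e_k$ names one of the keys $C_k,B^{(1)},\dots,B^{(\kappa)}$ and a value for it. It is won if the value is correct. An \emph{answer} $\hat x$ lists an output for every task. Define
\[
\rho(y,j,\hat x)=1+w^j\big(\lambda_j(y,\hat x)-\beta_j-\eta\big)\in[0,2].
\]

The distortion of an AVRS may depend only on $X$ and $\widetilde X$, and $X$ is known to the jammer. We meet these requirements as follows. Take a set of $2|\mathcal Y||\mathcal J|$ \emph{tags}, and let $X$ be a uniformly random injection from $\mathcal Y\times\mathcal J$ into this set. On input $(x,j)$, the channel draws a fresh uniform $Y$. Its output $Z$ consists of $j$, the observation of state $j$, and the tag $x(Y,j)$. A reconstruction is a tag together with an answer $\hat x$. Its distortion is $\rho(y,j,\hat x)$ if the tag equals $x(y,j)$, and $4$ if the tag is outside the range of $x$.

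All these data are rational. An estimator that knows $(Y,Z)$ can return the received tag and make every guess correctly, so $D_0\le1$.

\begin{remark}
A jammer who mixes states deprives the receivers of observations that they need, and the bets repay this loss. The other states must then ensure that bets are rarely won under a constant jammer. Both aims can be met because $A'$ is never more informative than $A''$ in the sense of~\eqref{eq:ln} below, although it always reveals a key and $A''$ rarely does.
\end{remark}

\subsection{Achievability}
Assume $\val>c$. Ignoring fewer than $n_0$ positions, we may take $n\ge2$ to be a multiple of $n_0$.

\noindent\emph{Encoder operations:}
The terminals share a uniformly random permutation of $[n]$ and an independent uniform shift $\Xi$ modulo $n$. The encoder applies the code of Lemma~\ref{lem:hb}(a) to consecutive blocks of the permuted positions. For all $i$ and $k$, it also sends
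\[
S_{k,i}+C_{k,i+\Xi}\qquad\text{and}\qquad A_i+B_{i+\Xi}.
\]
The rate is $R_0$.

\noindent\emph{Decoder operations:}
The decoder returns each tag that it receives. It computes every guess and bet as described below when the required observations are present, and arbitrarily otherwise.

\noindent\emph{Average distortion analysis:}
The distortion at position $i$ is $\rho(Y_i,J_i,\hat x_i)$. The pair $(\bv X,\bv J)$ is independent of $\bv Y$, the observation noise and the shared randomness. We may therefore fix the state sequence. Let $q_j$ be the frequency of state $j$, and let $q_{<j}$ and $q_{>j}$ be the total frequencies of the earlier and later states. We show that at every position $i$ in state $j$,
\begin{equation}\label{eq:loss}
\E\lambda_j-\beta_j\le2\nu q_{<j}.
\end{equation}
\begin{itemize}
\item In state $\mathsf f_k$, the key $S_{k,i}$ is recovered if position $i+\Xi$ reveals $C_k$. Every state from $\mathsf f_k$ onwards reveals it. So the error probability is at most $q_{<j}$. State $\mathsf h$ is treated in the same way, with $B$ in place of $C_k$.
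\item In state $\mathsf g$, the value $B_i$ is recovered if position $i-\Xi$ reveals $A$. This has probability $(1-q_{<j})/\kappa$.
\item In state $\mathsf e_k$, the mean of $\ell_k$ would be at most $\tau_k$ if $O_k$ were available everywhere. Each of the at most $\nu$ positions that the receiver reads is either $i$ or uniform among the others. The probability that one of them is in another state is at most $\nu(1-q_j)n/(n-1)\le2\nu(1-q_j)$.

The bet is won whenever position $i-\Xi$ is in a later state. Indeed, state $\mathsf f_k$ reveals a key of $A_{i-\Xi}$, and hence a key of $B_i$. Every state after $\mathsf f_k$ reveals $S_{k,i-\Xi}$, and hence $C_{k,i}$. Thus $\E\lambda_j-\beta_j\le2\nu(1-q_j)-2\nu q_{>j}=2\nu q_{<j}$.
\end{itemize}
By~\eqref{eq:loss}, the mean distortion exceeds $1$ by at most
\[
\sum_jq_jw^j(2\nu q_{<j}-\eta)
=\sum_jq_j\Big(2\nu\sum_{j'>j}q_{j'}w^{j'}-\eta w^j\Big)
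\le\sum_jq_jw^j(2\nu w-\eta)=0.
\]
This proves the first implication in~\eqref{eq:gap}.

\subsection{The proof of the lower bound}
Assume $R(1)<R_0+1$. Take an $(n,R_0+1)$ code with distortion at most $1+\eta w^{2m+2}$, and consider the constant jammer $J_i\equiv j$.

The received tags are independent of $\bv Y$, the observations and $\Theta$. Given the tags and these variables, any tag other than the one received at $i$ lies outside the range of $X_i$ with probability at least $1/2$. Returning it costs at least $2\ge\rho$ in expectation. We may thus assume that the decoder returns the received tags. In computing its answers, we may replace the tags by their best fixed value. So, for every $j$, a function of $M$, $\Theta$ and the observations of state $j$ attains mean loss
\begin{equation}\label{eq:const}
\E\lambda_j\le\beta_j+2\eta.
\end{equation}

All information quantities in the rest of this section are conditioned on $\Theta$. Let $\bar M$ be either $M$ or $(M,\bv K,\bKb)$. We first show that
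\begin{equation}\label{eq:ln}
I(\bar M;\bGam_{m+1},\bv A')\le I(\bar M;\bGam_{m+1},\bv A'').
\end{equation}
Replace $A_i'$ by $A_i''$ one position at a time. Let $V$ consist of $\bGam_{m+1}$ and the current observations of $A$ at the other positions. Since $V$ is independent of $(A_i,A_i',A_i'')$, the replacement changes the mutual information by $I(\bar M,V;A_i'')-I(\bar M,V;A_i')$. This equals
\[
\frac1\kappa I(\bar M,V;A_i)-\frac1\kappa\sum_{l=1}^\kappa I(\bar M,V;A_i^{(l)}),
\]
which is non-negative because the keys are independent. This proves~\eqref{eq:ln}.

The chain rule and~\eqref{eq:ln} give
\begin{equation}\label{eq:chain}
\frac1nI(\bar M;\bGam)\ge\sum_{k=1}^m(I_{C_k}+I_{S_k})+I_B+I_A,
\end{equation}
where
\begin{align*}
nI_{C_k}&=I(\bar M;\bv C_k|\bGam_k,\bv A'),&
nI_{S_k}&=I(\bar M;\bv S_k|\bGam_k,\bv C_k,\bv A'),\\
nI_B&=I(\bar M;\bv B|\bGam_{m+1},\bv A''),&
nI_A&=I(\bar M;\bv A|\bGam_{m+1},\bv A'',\bv B).
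\end{align*}
By~\eqref{eq:const}, the mean success probability $\zeta$ in state $\mathsf g$ is at least $1/\kappa-2\eta$. Also $H(A|A'')=(\kappa-1)\Lambda$ and $2\eta\kappa\Lambda=1$. Fano's inequality for the states $\mathsf f_k$, $\mathsf g$ and $\mathsf h$ therefore gives
\begin{equation}\label{eq:fano}
I_{S_k}\ge\Lambda-2,\qquad I_B\ge\Lambda-2,\qquad I_A\ge(\kappa-1)\Lambda-2.
\end{equation}

\emph{The rate left for the receivers.}
With $\bar M=M$, the bounds~\eqref{eq:chain} and~\eqref{eq:fano} yield
\begin{equation}\label{eq:left}
H(M|\bGam,\Theta)\le n(r_0+2m+5)\le n(r_0+\xi L).
\end{equation}

\emph{The bets.}
Now let $\bar M=(M,\bv K,\bKb)$, so that $\bv O_k$ can be generated from $\bar M$. Under the constant state $\mathsf e_k$, let $\pi_C$ and $\pi_B$ be the mean probabilities of winning a bet on $C_k$ and on a key of $B$. Fano's inequality gives $I_{C_k}\ge\pi_C\Lambda-1$.

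Both the bets of $\mathsf e_k$ and the guesses of $\mathsf g$ can be generated from $(\bar M,\Theta,\bGam_{m+1},\bv A'')$. At each position, two bits specify which of them are correct. A correct guess then determines all $\kappa\Lambda$ bits of $B_i$. With mean probability at least $\pi_B-\zeta$, the guess is wrong but the bet determines $\Lambda$ bits of $B_i$. Hence
\[
I_B\ge\zeta\kappa\Lambda+(\pi_B-\zeta)\Lambda-2\ge\Lambda+(\pi_B-1/\kappa)\Lambda-3.
\]
The left side of~\eqref{eq:chain} is at most $R_0+1+2\nu L$. Using~\eqref{eq:fano} for the remaining terms, we obtain
\[
(\pi_B+\pi_C-1/\kappa)\Lambda\le r_0+2\nu L+2m+7=\Lambda/\kappa.
\]
So bets are won with mean probability at most $2/\kappa$, and~\eqref{eq:const} gives
\[
\E\ell_k\le\tau_k+2\eta+4\nu/\kappa\le\tau_k+\xi.
\]

By this bound and~\eqref{eq:left}, Lemma~\ref{lem:hb}(b) applies with $(\Theta,\bGam)$ as the shared randomness. Hence $\val>c-\theta$. This proves~\eqref{eq:gap} and Theorem~\ref{thm:unc}.

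\section{Conclusion}\label{sec:conc}
We characterized the rate distortion function of every AVRS under randomized coding by a multi-letter formula, and gave a single-letter formula when the side information channels are ordered. In general the function cannot be approximated by any algorithm. Our reduction uses alphabets that grow with the test. Whether $R(D)$ is computable for small fixed alphabets remains open, as does the same question for the Heegard--Berger problem with two receivers.

\appendices
\section{Proof of Lemma~\ref{lem:layer}}\label{app:layer}
Take a test channel admissible for $F(p,D)$, and let $r_l$ be the $l$th term of its sum in~\eqref{eq:upper}. Fix $\epsilon'>0$. For each $l$, independently draw a codebook of $2^{n(I(U_l;Y,U^{l-1})+\epsilon')}$ words, i.i.d. according to $P_{U_l}$. Give each word an independent uniform label of $n(r_l+3\epsilon')$ bits. The construction is the same for all $Q\in\sQ_p$.

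For $l=1,\dots,m$, the encoder picks the first word $\bv U_l$ that is jointly typical with $\bv Y$ and the earlier words, or the first word of the codebook if there is none. It sends the labels. Fix $\delta>0$. By the covering lemma~\cite[Lemma~3.3]{ek}, with suitable typicality parameters, the joint type of $(\bv Y,\bv U_1,\dots,\bv U_m)$ is within $\delta$ of its target with probability tending to one.

Given $\bv Y$ and the codebooks, the pairs $(X_i,Z_i)$ are independent, with laws determined by $Y_i$ and $Q$. By Chebyshev's inequality, the joint type including $\bv X$ and $\bv Z$ is within $2\delta$ of its target with probability tending to one, uniformly in $Q$.

The sets $\sS_l$ decrease with $l$. The decoder for $Q$ recovers, in order, those layers for which $Q\in\sS_l$. It looks for a word that has the right label and is $2\delta$-typical with $\bv Z$ and the earlier words. Codebook $l$ is independent of $(\bv Z,\bv U_1,\dots,\bv U_{l-1})$. For small $\delta$ and large $n$, the expected number of its words that are typical with these vectors is therefore at most
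\[
2^{n(I(U_l;Y,U^{l-1})-I_Q(U_l;Z,U^{l-1})+2\epsilon')}
=2^{n(I_Q(U_l;Y|U^{l-1},Z)+2\epsilon')}\le2^{n(r_l+2\epsilon')}.
\]
This holds uniformly in $Q$, by uniform continuity of mutual information. A wrong typical word thus carries the transmitted label with probability at most $2^{-n\epsilon'}$.

The decoder stops after the first $l\ge0$ with $Q\notin\sS_{l+1}$. It applies, letter by letter, an estimator attaining $\Delta(U^l,Q)\le D$. Taking $\epsilon'$ and $\delta$ small proves the statement for $F$.

The argument used only that the laws of $(X,Y,Z)$ share their $Y$-marginal. Applying it to blocks of $k$ letters, with $m=1$, proves the statement for $F_k$.

\section{Proof of Lemma~\ref{lem:hb}}\label{app:hb}
The score $\psi$ is increasing under inclusion, because $\phi$ takes values in $[0,1]$. Let $\sigma$ act on $[n]$, and let $T$ contain each position independently with probability $t$. The set $E_i=\{v\in\cV:\sigma_v(i)\in T\}$ has mean size $\nu t$, and it contains $1$ exactly when $i\in T$. Given $i\in T$, it equals $\{v\in\cV:\sigma_v(i)=i\}$ except with probability at most $\nu t$. Hence
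\begin{equation}\label{eq:score}
\Big|\frac1n\sum_i\E\psi(E_i)-t(\nu+\val(\sigma))\Big|\le\nu t^2.
\end{equation}

\subsection{Part (a)}
Choose $\sigma$ on $[n_0]$ with $\val(\sigma)\ge c$. For all $i$ and all $v\ne1$, send
\[
K_i^{(v)}+K^{(1)}_{\sigma_v(i)}\qquad\text{and}\qquad \bar K_i^{(v)}+\bar K^{(1)}_{\sigma_v(i)}.
\]
The rate is $r_0$. Given the message, $K_i^{(v)}$ is determined by $K^{(u)}$ at position $\sigma_{u^{-1}v}(i)$, and likewise for $\bar K$. Receivers (R1) thus make no errors. A receiver (R2) succeeds at $i$ whenever position $\sigma_s(i)$ is unerased. Receiver (R3) is correct on all of $E_i$, where $T$ is its set of unerased positions. It meets its threshold by~\eqref{eq:score}.

\subsection{Part (b)}
Below, $O(\xi)$ denotes a quantity of absolute value at most $C\xi$, where $C$ can be computed from $\nu$ and $t$. In particular, $C$ does not depend on $n$, $L$ or the code.

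For every $u\in\cV$,
\[
H(M|\Theta)=I(M;\bKb|\Theta)+I(M;\bv K^{(u)}|\bKb,\Theta)+I(M;\bv K|\bv K^{(u)},\bKb,\Theta).
\]
By Fano's inequality for the receivers (R1), the first and third terms are each at least $n((\nu-1)L-1-\xi\nu L)$. Since $\xi L\ge1$, the middle term is $O(\xi)nL$. Therefore
\begin{equation}\label{eq:indep}
H(\bv K^{(u)}|M,\Theta,\bKb)\ge nL(1-O(\xi)).
\end{equation}

We consider random subsets $T\subseteq[n]$, which may depend in any way on $\omega=(\bv K,\bKb,\Theta)$. Write $\|T\|=\E|T|/n$, and let $K_T^{(u)}$ be the restriction of $\bv K^{(u)}$ to $T$. Let $\mathsf H$ denote entropy divided by $nL$ and conditioned on $M$, $\Theta$, $\bKb$ and the sets under discussion. A set carries at most $n\le\xi nL$ bits. Conditioning on a bounded number of further sets thus changes any value of $\mathsf H$ by only $O(\xi)$.

We have $\mathsf H(K_T^{(u)})\le\|T\|$, and the same holds for the complement of $T$. With~\eqref{eq:indep}, this gives
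\begin{equation}\label{eq:size}
\mathsf H(K_T^{(u)})=\|T\|+O(\xi)\quad\text{for every random set }T.
\end{equation}

Write $(u,T)\to(v,T')$ when $\mathsf H(K_{T'}^{(v)}|K_T^{(u)})=O(\xi)$. Arrows can be composed. A target set can be shrunk, merged with another target set for the same $u$, $T$ and $v$, or changed on a set of norm $O(\xi)$. Each of these operations, and each of those in the next claim, is used a number of times that is bounded in terms of $\nu$ and $t$.

\begin{claim}\label{cl:arrow}
\begin{enumerate}[(i)]
\item If $(u,T)\to(v,T')$, then $\|T'\|\le\|T\|+O(\xi)$. If also $\|T'\|=\|T\|$, then $(v,T')\to(u,T)$.
\item If $(u,T_1)\to(v,T')$ and $(u,T_2)\to(v,T')$, then $(u,T_1\cap T_2)\to(v,T')$.
\end{enumerate}
\end{claim}
\begin{IEEEproof}
For (i), expand $\mathsf H(K_T^{(u)},K_{T'}^{(v)})$ in both orders and use~\eqref{eq:size}. For (ii), put $V=K_{T'}^{(v)}$. Submodularity gives
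\[
\mathsf H(V,K^{(u)}_{T_1})+\mathsf H(V,K^{(u)}_{T_2})\ge\mathsf H(V,K^{(u)}_{T_1\cap T_2})+\mathsf H(K^{(u)}_{T_1\cup T_2}).
\]
Now apply~\eqref{eq:size} to the four sets, and use $\|T_1\|+\|T_2\|=\|T_1\cap T_2\|+\|T_1\cup T_2\|$.
\end{IEEEproof}

Everything so far also holds with $K$ and $\bar K$ exchanged. We call the resulting arrows \emph{barred}.

We will use the Friedgut--Kalai--Naor theorem~\cite{fkn}, in the form given in~\cite[Section~2.5]{od}: there is an absolute constant $C_0$ such that any $g:\{\pm1\}^n\to\{\pm1\}$ with degree-one Fourier weight $1-\delta$ differs from some function $\pm x_l$ on at most a fraction $C_0\delta$ of its inputs. We apply it through negatively correlated inputs, as in Kalai's proof of Arrow's theorem~\cite{kalai}.

Call a random set \emph{fair} if, given $\omega$, it is uniform over the subsets of $[n]$. Fix a receiver (R2), indexed by $(u,s)$. Let $\mathcal C(T)$ be the set of positions where its guess is correct when its set of unerased positions is $T$. This is a function of $(\omega,T)$. For every random $T$ we have $(u,T)\to(us,\mathcal C(T))$, and also the barred arrow $(1,T)\to(s,\mathcal C(T))$. For fair $T$, the hypothesis gives $\|\mathcal C(T)\|\ge1/2-\xi$.

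\begin{claim}\label{cl:perm}
There is a permutation $\pi_{u,s}$ of $[n]$, depending only on $\omega$, such that $\|\mathcal C(T)\,\triangle\,\pi_{u,s}^{-1}T\|=O(\xi)$ for every fair $T$.
\end{claim}
\begin{IEEEproof}
By Claim~\ref{cl:arrow}, any two or three random sets satisfy
\begin{equation}\label{eq:inter}
\Big\|\bigcap_h\mathcal C(T_h)\Big\|\le\Big\|\bigcap_hT_h\Big\|+O(\xi).
\end{equation}
Identify sets with vectors in $\{\pm1\}^n$, with $+1$ indicating membership. For fixed $\omega$, let $g_i(T)=1$ if $i\in\mathcal C(T)$, and $g_i(T)=-1$ otherwise. Let $W_{i,h}$ be the Fourier weight of $g_i$ in degree $h$.

Take fair sets $T_1,T_2$, independent of $\omega$, whose coordinate pairs are independent and have correlation $-1/2$. Then $\|T_1\cap T_2\|=1/8$, and~\eqref{eq:inter} gives
\[
\frac1n\sum_i\E\, g_i(T_1)g_i(T_2)
=4\|\mathcal C(T_1)\cap\mathcal C(T_2)\|-2\|\mathcal C(T_1)\|-2\|\mathcal C(T_2)\|+1
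\le-\frac12+O(\xi).
\]
On the other hand,
\[
\E[g_i(T_1)g_i(T_2)\,|\,\omega]=\sum_h\Big(-\frac12\Big)^hW_{i,h}\ge-\frac12+\frac38(1-W_{i,1}).
\]
So the average of $1-W_{i,1}$ over $i$ and $\omega$ is $O(\xi)$. The Friedgut--Kalai--Naor theorem now gives indices $l(i)$ and signs $\varepsilon_i$, depending on $\omega$, with the following property. For fair $T$, the set $\mathcal C(T)$ differs by norm $O(\xi)$ from
\[
\mathcal C^*(T)=\{i:\varepsilon_i=+1,\ l(i)\in T\}\cup\{i:\varepsilon_i=-1,\ l(i)\notin T\}.
\]

It remains to show that $\mathcal I=\{l(i):\varepsilon_i=+1\}$ is almost all of $[n]$. Given $\omega$, draw three sets independently across coordinates. A coordinate in $\mathcal I$ belongs to all three sets or to none, with equal probabilities. For any other coordinate, the membership pattern is uniform on $\{000,011,101,110\}$. Each set is fair, and their intersection has norm $\|\mathcal I\|/2$.

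A position $i$ belongs to all three sets $\mathcal C^*(T_h)$ with probability $1/2$ if $\varepsilon_i=+1$, and with probability at least $1/4$ otherwise. At least $|\mathcal I|$ of the signs are positive. Hence~\eqref{eq:inter} gives
\[
\frac14+\frac14\|\mathcal I\|\le\frac12\|\mathcal I\|+O(\xi),
\]
that is, $\|\mathcal I\|\ge1-O(\xi)$. For each $l\in\mathcal I$, choose one $i$ with $l(i)=l$ and $\varepsilon_i=+1$, and set $\pi_{u,s}(i)=l$. Any extension to a permutation has the required property.
\end{IEEEproof}

Say that a permutation $\pi$, depending only on $\omega$, \emph{carries $u$ to $v$} if $(u,\pi T)\to(v,T)$ for all fair $T$. Note that $\pi T$ is fair whenever $T$ is. If $\pi$ carries $u$ to $v$ and $\pi'$ carries $v$ to $v'$, then $\pi\pi'$ carries $u$ to $v'$. By Claim~\ref{cl:arrow}(i), $\pi^{-1}$ carries $v$ to $u$. Define $\sigma_s=\pi_{1,s}$ for $s\in\Sigma$.

\begin{claim}\label{cl:word}
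For every $v\in\cV$, the permutation $\sigma_v$ carries $1$ to $v$.
\end{claim}
\begin{IEEEproof}
By Claim~\ref{cl:perm}, both $\pi_{u,s}$ and $\sigma_s$ carry $1$ to $s$ with respect to barred arrows. For fair $T$, the barred form of Claim~\ref{cl:arrow} gives
\[
\frac12-O(\xi)\le\|\pi_{u,s}T\cap\sigma_sT\|=\frac12-\frac14\big\|\{l:\pi_{u,s}^{-1}(l)\ne\sigma_s^{-1}(l)\}\big\|.
\]
So Claim~\ref{cl:perm} remains true with $\sigma_s$ in place of $\pi_{u,s}$. Thus $\sigma_s$ carries $u$ to $us$, and $\sigma_s^{-1}$ carries $us$ to $u$, whenever both words lie in $\cV$. Composing along the prefixes of $v$ proves the claim.
\end{IEEEproof}

Finally, consider receiver (R3). Its set of unerased positions can be written as $T=T_1\cap\dots\cap T_a$, where the $T_h$ are independent uniform sets, independent of $\omega$. By Claim~\ref{cl:word}, $(1,T_h)\to(v,\sigma_v^{-1}T)$ for each $h$. Claim~\ref{cl:arrow}(ii) then gives $(1,T)\to(v,\sigma_v^{-1}T)$.

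Let $\mathcal C_v$ be the set of positions where this receiver guesses $K^{(v)}$ correctly. Then also $(1,T)\to(v,\mathcal C_v)$, so $\|\mathcal C_v\cup\sigma_v^{-1}T\|\le t+O(\xi)$. Since $\|\sigma_v^{-1}T\|=t$, we get $\|\mathcal C_v\setminus\sigma_v^{-1}T\|=O(\xi)$.

Outside an expected fraction $O(\xi)$ of positions, the set of correct guesses at $i$ is therefore contained in $E_i$. Use the monotonicity of $\psi$, and apply~\eqref{eq:score} conditionally on $\omega$. Comparing with the threshold of (R3) gives
\[
t(\nu+c-\nu t)-(\nu+1)\xi\le t(\nu+\val+\nu t)+O(\xi).
\]
Hence $\val\ge c-\theta/2-C\xi$ for a computable $C$. Any rational $\xi\in(0,1)$ with $C\xi<\theta/2$ completes the proof.

\section{Proof of Proposition~\ref{prop:ex}}\label{app:ex}
\subsection{Part (a)}
Let $X=(Y,N)$, where $Y$ and $N$ are independent uniform strings of $b$ bits, and let the encoder observe $Y$. If $J=0$, then $Z=(0,N)$. If $J=1$, then $Z=(1,Y)$ with probability $1-\epsilon$, and $Z=(1,?)$ otherwise. The distortion counts how many of the two strings are reconstructed wrongly. Take $D=1-2^{-b}$.

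An estimator that knows $Y$, and outputs a fixed string when $N$ is missing, shows that $D_0\le D$. Under $J\equiv1$, the string $N$ alone costs $D$, so $D\le D_1$. For the same reason, any $U$ admissible in $R_U^*$ must determine $Y$. Taking $J\equiv0$ then gives $R_U^*(D)=b$.

For any $Q$, let $q=\mathbb P(J=1)$. Then $Z$ fails to contain $Y$ with probability $e=1-(1-\epsilon)q$, and $H(Y|Z)\le eb$. Let $U$ reveal $Y$ with probability $\alpha$, independently of everything else. Guessing missing strings uniformly gives distortion $D(e(1-\alpha)+q)$. This is at most $D$ when
\[
\alpha\ge\alpha(e):=\frac{\epsilon(1-e)}{(1-\epsilon)e}.
\]
Hence $R_L^*(D)\le\max_{\epsilon\le e\le1}\alpha(e)eb=\epsilon b$.

For $R_U$, let $U_l$ reveal $Y$ exactly when an independent uniform element of $[m]$ equals $l$. Each layer costs at most $eb/m$, and every $Q\in\sS_l$ has $\alpha(e)>(l-1)/m$. Inverting $\alpha(\cdot)$ and letting $m\to\infty$ gives
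\[
R_U(D)\le b\int_0^1\frac{\epsilon\,d\alpha}{\epsilon+(1-\epsilon)\alpha}=\gamma b.
\]

For $R_L$, take strategies independent of $X$ with $1=e_1>\dots>e_m=\epsilon$. Let $G_l$ be $Y$ erased with probability $e_l$. With $e_{m+1}=0$, the sum in~\eqref{eq:lower} equals $\sum_l(e_l-e_{l+1})I(U^l;Y)$. The constraint $\Delta(U^l,Q_l)\le D'$ implies that $Y$ can be guessed from $U^l$ with error probability at most $1-\alpha(e_l)+(D'-D)/\epsilon$. Apply Fano's inequality, let $D'\downarrow D$, and refine the partition. This gives
\[
R_L(D)\ge b\Big(\epsilon+\int_\epsilon^1\alpha(e)\,de\Big)-1=\gamma b-1.
\]

\subsection{Part (b)}
Let $X$ be a uniform bit, with Hamming distortion. If $J=0$, then $Y=X$. If $J=1$, then $Y=X$ with probability $\epsilon$, and $Y$ is erased otherwise. Take $D=(1-\epsilon)/2=D_0$, which is below $D_1=1/2$.

Under $J\equiv1$, the erasures alone cost $D$. A test channel admissible in $R_U^*$ must therefore reproduce every unerased bit. Taking $J\equiv0$ gives $R_U^*(D)\ge1$.

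Now fix $p\in\sP$, and let $\beta\ge\epsilon$ be the probability that $Y$ is unerased. With probability $\epsilon/\beta$, let $U$ equal $Y$, with an erasure replaced by a fresh uniform bit. Otherwise let $U$ be blank. Then $\Delta(U,Q)\le(1-\epsilon)/2$ for all $Q\in\sQ_p$, and $I(U;Y)\le(\epsilon/\beta)\beta=\epsilon$. Theorem~\ref{thm:single} gives $R(D)\le\epsilon$.

\end{document}
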